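\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\nc}[2]{\|#1\|_{\cC^{#2}}}
\newcommand{\sn}[4]{[#1]_{\cC^{#2}_{#3}L_{#4}}}
\newcommand{\dn}[4]{\llbracket #1\rrbracket_{\cC^{#2}_{#3}L_{#4}}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{assumption}[definition]{Assumption}

\title{\Large\textbf{A short proof of uniform pathwise stability for singular SDEs with fractional noise}}
\author{Claude}
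\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dareiotis, Haress and L\^e proved well-posedness and existence of an invariant measure for equations with additive fractional noise whose drift is the sum of a dissipative function and a Besov--H\"older distribution. When the distribution is small, they also proved exponential contraction. We give a short, self-contained proof, for the same ranges of the Hurst and regularity parameters. A telescoping sum at a fixed time shows that a solution obeys the same conditional heat kernel bound as the noise. The same sum, with that solution in the role of the noise, then compares it with a second solution. Dissipativity is only applied to ordinary differential equations, and the Markov and Feller properties follow by uniform approximation.
\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60H10, 60G22, 60H50, 37A25.

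\tableofcontents

\section{Introduction}
Fix $d\ge1$ and $H\in(0,1)$. This paper concerns the equation
\begin{equation}\label{eq:sde}
dX_t=F(X_t)\,dt+b(X_t)\,dt+dB_t,\qquad X_0=x\in\R^d .
\end{equation}
Here $B$ is a fractional Brownian motion (fBm) of Hurst parameter $H$, the function $F$ is continuous, and $b$ lies in a Besov--H\"older space $\cC^\gamma$, so that it may be a distribution. The long-time behaviour is governed by the condition
\begin{equation}\label{eq:diss}
\langle F(x)-F(y),x-y\rangle\le-\kappa_1|x-y|^2+\kappa_2,\qquad x,y\in\R^d,
\end{equation}
where $\kappa_1\in\R$ and $\kappa_2\ge0$. Our aim is a simpler proof of the following theorem of Dareiotis, Haress and L\^e \cite{DHL}. Its quantitative form is stated and proved in Sections \ref{sec:wp} and \ref{sec:long}.

\begin{theorem*}
\textbf{(I)} Equation \eqref{eq:sde} has a weak solution whenever $\gamma>1/2-1/(2H)$ and $F$ grows at most linearly. For $\gamma>1-1/(2H)$ and Lipschitz $F$ it has a strong solution, which is unique in the class \eqref{eq:class}.

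\textbf{(II)} Let $\gamma>1-1/(2H)$, and let $F$ be Lipschitz and satisfy \eqref{eq:diss} with $\kappa_1>0$. Then \eqref{eq:sde} admits an invariant measure. Suppose also that $\kappa_2=0$, and fix $m\ge2$. For $\nc b\gamma$ small enough, any two solutions approach each other exponentially fast in $L_m$, and there is no other invariant measure.
\end{theorem*}

For $F=0$, the threshold $1-1/(2H)$ is due to Catellier and Gubinelli \cite{CG}, who used nonlinear Young integrals and Girsanov's theorem. Later proofs rest on L\^e's stochastic sewing lemma \cite{Le}. They either sew the difference of two drifts, which requires a four-point estimate \cite{ABLM,GHR}, or linearise the equation and solve a Young or rough differential equation \cite{GG,BLM}.

With both drifts present, the proof in \cite{DHL} uses four sewing estimates (Propositions 3.3--3.6 there). Two come from \cite{GHR}. The other two control the exponentially weighted inner products that arise on differentiating the squared distance to a second solution or to an Ornstein--Uhlenbeck process. Mayorcas and M\k{a}dry \cite{MM} treat similar integrals with local-global sewing lemmas, and for $H<1/2$ they prove unique ergodicity without smallness of $b$. The sequel \cite{DHL2} proves well-posedness for superlinear $F$, combining sewing with Malliavin calculus for the flow without $b$. We do not address these two extensions.

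\paragraph{Overview of proofs.}
Take $b$ smooth; we need estimates that involve only $\nc b\gamma$. Call a process $U$ \emph{$\alpha$-smoothing} if
\[
|\EE[f(U_t)\mid\cF_s]|\le C\nc f\alpha(t-s)^{H\alpha},\qquad 0<t-s\le1 .
\]
The fBm has this property for all $\alpha\le0$. To estimate $\EE[f(U_t+\phi_t)\mid\cF_s]$, we replace $\phi_t$ by its predictions at the times $t-2^{-k}(t-s)$ and sum the differences (Lemma \ref{lem:freeze}). Burkholder's inequality turns the result into a bound on the moments of the time integral (Lemma \ref{lem:mom}).

We use this argument twice. With $U=B$ and $\phi=X-B$, it gives the a priori estimates. It also shows that $X$ itself is $(\gamma-1)$-smoothing, uniformly in time, in the starting point and in the past of the noise. We may therefore use it again with $U=X$ and $\phi=Y-X$, where $Y$ is a second solution. This gives a Lipschitz bound for $\int(b(Y_r)-b(X_r))\,dr$ with neither a four-point estimate nor a linearised equation. In particular, we never integrate the kernel $r^{H(\gamma-2)}$ of the four-point estimate. Its integrability is an extra restriction when $H>1/2$, and is assumed in \cite{DHL2}.

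We use \eqref{eq:diss} only after subtracting the singular integral, which leaves an ordinary differential equation. For a fixed small $h$ this gives
\[
\|Y_{s+h}-X_{s+h}\|_{L_m}\le e^{-\kappa_1h}\big(1+C\nc b\gamma\big)\|Y_s-X_s\|_{L_m},
\]
and a similar recursion for $\|X_s\|_{L_m}$. Thus the weighted inner products never appear. Finally, the error made in smoothing $b$ is uniform over starting points and pasts. The Markov and Feller properties are therefore inherited from smooth drifts, without a separate estimate for the dependence on the past.

Several ingredients are known. For $F=0$, the smoothing property of $X$ is essentially the dual form of a conditional density bound of Anzeletti, Galeati, Richard and Tanr\'e \cite{AGRT}. They derive it from the sewing-based solution theory, whereas we prove it first and derive the solution theory from it. Freezing the drift shortly before the final time goes back to \cite{FP}; see also \cite{Romito}. Viewing one solution as a perturbation of another is an idea of \cite{Davie,CG}, where Girsanov's theorem supplies the regularising property. The conditional norms come from \cite{Ger,FHL,GG}. Lemma \ref{lem:mom} is the special case of \cite{Le} in which the germ is the conditional mean of an existing integral; this case has a short direct proof, which we give. A local dissipative recursion also appears in \cite{DHL2}. The compactness and coupling arguments follow \cite{ABLM,Hairer,DHL}.

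\paragraph{Organisation of the paper.}
Section \ref{sec:not} fixes the setting. Section \ref{sec:wp} proves part \textbf{(I)} and the contraction estimate, and Section \ref{sec:long} completes part \textbf{(II)}. Two accompanying bounds in \cite{DHL} are stated too strongly, and we prove them in corrected form; see the comments after Theorems \ref{thm:weak} and \ref{thm:inv}, and Appendix \ref{app}. Neither correction affects the theorem above.

\section{Notation, definitions and assumptions}\label{sec:not}
We work on a filtered probability space $(\Omega,\cF,(\cF_t)_{t\ge0},\PP)$ under the usual conditions, and $\EE^s$ stands for conditioning on $\cF_s$. By a Wiener process we mean a two-sided Brownian motion $W$ in $\R^d$ such that, for all $s\ge0$, the past $(W_r)_{r\le s}$ is $\cF_s$-measurable and $(W_{s+r}-W_s)_{r\ge0}$ is independent of $\cF_s$. The fBm is $B=\bar B+\widetilde B^0$, where, with a normalising constant $\alpha_H$,
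\begin{equation}\label{eq:mvn}
\bar B_t=\alpha_H\int_{-\infty}^0\big((t-u)^{H-\frac12}-(-u)^{H-\frac12}\big)\,dW_u,\qquad
\widetilde B^s_t=\alpha_H\int_s^t(t-u)^{H-\frac12}\,dW_u .
\end{equation}
Any other initial time reduces to $0$ by shifting $W$.

Section \ref{sec:long} requires other pasts than $\bar B$. An \emph{input} is an $\cF_0$-measurable pair $(X_0,V)$, where $X_0\in\R^d$ and $V$ is a continuous path with $V_0=0$. Equation \eqref{eq:sde} with this input starts from $X_0$ and is driven by $B=V+\widetilde B^0$. We call $(x,\bar B)$ the \emph{standard} input. For every input, the path $(B_t-\widetilde B^s_t)_{t\ge s}$ is $\cF_s$-measurable, while $\widetilde B_t^s$ is independent of $\cF_s$ and has law $\mathcal N(0,c_H(t-s)^{2H}I_d)$.

Let $G_\varepsilon=e^{\varepsilon\Delta}$. The norm $\nc f\alpha$ is the inhomogeneous H\"older norm for $\alpha\in(0,1)$, the supremum norm for $\alpha=0$, and $\sup_{0<\varepsilon\le1}\varepsilon^{-\alpha/2}\|G_\varepsilon f\|_\infty$ for $\alpha<0$. Thus $\nc f{\alpha'}\le\nc f\alpha$ when $\alpha'\le\alpha\wedge0$. For $\alpha<1$,
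\begin{equation}\label{eq:shift}
\nc{f(\cdot+y)-f(\cdot+z)}{\alpha-1}\le C\nc f\alpha|y-z|,
\end{equation}
because $\|\nabla G_\varepsilon f\|_\infty\le C\varepsilon^{(\alpha-1)/2}\nc f\alpha$. (Write $G_\varepsilon=G_{\varepsilon/2}G_{\varepsilon/2}$ if $\alpha\le0$, and use that the gradient of the heat kernel has integral zero if $\alpha>0$.) Let $\cC^\infty$ consist of the smooth functions that are bounded with all their derivatives, and let $\cC^{\alpha+}$ be its closure in $\cC^\alpha$.

Throughout, $m\in[2,\infty)$ and $q\in\{m,\infty\}$. Put $\|\xi\|_{m,q|s}=\|(\EE^s|\xi|^m)^{1/m}\|_{L_q}$. For $s\le u$,
\begin{equation}\label{eq:mono}
\big\|\EE^s|\xi|\big\|_{L_q}\le\|\xi\|_{m,q|s}\le\|\xi\|_{m,q|u}\le\|\xi\|_{L_q}.
\end{equation}
For $q=m$ this norm is that of $L_m$. For $q=\infty$ it is the supremum of the $L_m$-norms under the measures $\PP(\cdot\mid A)$, $A\in\cF_s$. In both cases, therefore, Minkowski's inequality and Fatou's lemma apply, as does Burkholder's inequality \cite{Bur} in the form
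\begin{equation}\label{eq:bur}
\Big\|\sum_i\xi_i\Big\|_{m,q|s}\le c_m\Big(\sum_i\|\xi_i\|_{m,q|s}^2\Big)^{1/2}
\end{equation}
for martingale differences $\xi_i$ along times $s=t_0<t_1<\dots<t_N$.

For an adapted process $\phi$, a compact interval $I$ and $\tau>0$, set
\[
\sn\phi\tau I{m,q}=\sup_{s<t\text{ in }I}\frac{\|\phi_t-\phi_s\|_{m,q|s}}{(t-s)^\tau},\qquad
\dn\phi\tau I{m,q}=\sup_{s<t\text{ in }I}\ \inf_\zeta\frac{\|\phi_t-\zeta\|_{m,q|s}}{(t-s)^\tau},
\]
where $\zeta$ ranges over $\cF_s$-measurable vectors. The second seminorm is at most the first. The choice $\zeta=\EE^s\phi_t$, made in \cite{DHL}, increases it by a factor of at most $2$. By \eqref{eq:mono}, the first seminorm is subadditive over adjacent intervals. We omit $q$ when $q=m$, and write $[\phi]_\tau$ and $\llbracket\phi\rrbracket_\tau$ once $I,m,q$ are fixed. Kolmogorov's criterion states that, for $\tau>1/2$ and continuous $\phi$ with $\phi_0=0$,
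\begin{equation}\label{eq:kol}
\Big\|\sup_{t\le T}|\phi_t|\Big\|_{L_m}\le C(T)\sn\phi\tau{[0,T]}m,
\end{equation}
and that a family of such processes is tight if the right-hand side is bounded.

\begin{definition}\label{def:sol}
A continuous adapted process $X$ is a solution of \eqref{eq:sde} on $[0,T]$ if the process
\[
K_t:=X_t-X_0-\int_0^tF(X_r)\,dr-B_t
\]
is the limit in probability, uniformly on $[0,T]$, of $\int_0^tf^k(X_r)\,dr$ for every sequence of smooth bounded functions $f^k\to b$ in $\cC^\gamma$. It is a global solution if this holds for all $T$.
\end{definition}

This is the notion of solution in \cite{DHL}. The following assumption is always in force.

\begin{assumption}\label{ass}
We have $\gamma\in(1/2-1/(2H),1)$, $b\in\cC^{\gamma+}$ and $\nc b\gamma\le\Xi$. The function $F$ is continuous and $|F(x)|\le\kappa_3(1+|x|)$.
\end{assumption}

Requiring $b\in\cC^{\gamma+}$ and $\gamma<1$ costs nothing, since $\cC^\gamma\subset\cC^{\gamma'+}$ for $\gamma'<\gamma$. We fix approximations
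\begin{equation}\label{eq:bn}
b^n\in\cC^\infty,\qquad\nc{b^n}\gamma\le\nc b\gamma,\qquad\nc{b^n-b}\gamma\le2^{-n}.
\end{equation}
If $b\in\cC^\infty$ and $F$ is locally Lipschitz, then \eqref{eq:sde} can be solved path by path, with $K=\int_0^\cdot b(X_r)\,dr$. We call this the \emph{classical} solution. We write $L_F$ for the Lipschitz constant of $F$, when it is finite, and
\[
\kappa=(\kappa_1,\kappa_2,\kappa_3),\qquad\sigma=1+H(\gamma\wedge0),\qquad\eta=H(1-\gamma).
\]
Then $\sigma>(1+H)/2$, and $\gamma>1-1/(2H)$ is equivalent to $\eta<1/2$. Constants $C$ may depend on $d,H,\gamma,m,\Xi$ and on the exponents in the statement at hand. Any further dependence is displayed in that statement.

\section{Well-posedness and regularity of the solution}\label{sec:wp}
The two theorems of this section concern the standard input.

\begin{theorem}\label{thm:weak}
For every $x\in\R^d$ there is a filtered probability space carrying a Wiener process and a global solution $X$ of \eqref{eq:sde}. For all $m\ge2$ and all intervals $I=[s,t]$ of length at most $1$, this solution has the following properties.
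\begin{enumerate}[label=(\roman*)]
\item $\sn{X-B}\sigma Im\le C(\kappa_3)(1+\|X_s\|_{L_m})<\infty$.
\item If \eqref{eq:diss} holds with $\kappa_1>0$, then $\sup_{r\ge0}\|X_r\|_{L_m}\le C(\kappa)(1+|x|)$.
\item If $F$ is Lipschitz, then $\dn{X-B}\sigma I{m,\infty}\le C(L_F)$.
\item If \eqref{eq:diss} holds, and either $\gamma\ge0$ or $F$ is Lipschitz, then
\[
\|X_T\|_{L_m}\le e^{-\kappa_1T}|x|+C\Big(1+\int_0^Te^{-\kappa_1r}\,dr\Big),\qquad T\ge0,
\]
with $C=C(\kappa)$ or $C=C(\kappa,L_F)$ respectively.
\end{enumerate}
\end{theorem}

In \cite[Theorem 3.1]{DHL} the moments are bounded by $C(x,\kappa)(1+T\wedge\int_0^Te^{-\kappa_1r}dr)$ for every real $\kappa_1$. For $\kappa_1>0$, the only case used for invariant measures, this is (ii). For $\kappa_1<0$ that bound is false (take $F(x)=x$ and $b=0$), and Appendix \ref{app} shows that it is false for $\kappa_1=0$. Part (iv) is a corrected version.

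\begin{theorem}\label{thm:strong}
Let $\gamma>1-1/(2H)$ and let $F$ be Lipschitz. Given any filtered probability space with a Wiener process, and any $x\in\R^d$, equation \eqref{eq:sde} has a global solution $X$ adapted to the augmented filtration of $B$. On each $[0,T]$ it is the only solution in the class
\begin{equation}\label{eq:class}
\mathcal V=\big\{Y:\sn{Y-B}{1/2}{[0,T]}2<\infty\big\},
\end{equation}
and it satisfies (i)--(iv) of Theorem \ref{thm:weak}. If \eqref{eq:diss} holds with $\kappa_2=0$, then the solutions $X,Y$ started from $x,y$ satisfy
\begin{equation}\label{eq:decay}
\|X_t-Y_t\|_{L_m}\le2|x-y|e^{\beta_mt},\qquad\beta_m:=-\kappa_1+\mathbf M\nc b\gamma,
\end{equation}
for all $t\ge0$ and $m\ge2$, where $\mathbf M=\mathbf M(d,m,\gamma,H,L_F,\Xi)$.
\end{theorem}

\subsection{Regularisation properties}
In this subsection the input is arbitrary, $f$ is bounded and continuous, and $I$ has length at most $h\le1$.

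\begin{definition}
Let $\alpha\le0$. A continuous adapted process $U$ is \emph{$\alpha$-smoothing} if there is a constant $C_U$ such that, for all $f$ and all $0\le s<t\le s+1$,
\[
|\EE^sf(U_t)|\le C_U\nc f\alpha(t-s)^{H\alpha}\quad\text{a.s.}
\]
\end{definition}

If $\zeta$ is $\cF_s$-measurable, then $\EE^sf(B_t+\zeta)=G_\varepsilon f(B_t-\widetilde B^s_t+\zeta)$ with $\varepsilon=c_H(t-s)^{2H}/2$. Hence
\begin{equation}\label{eq:B}
|\EE^sf(B_t+\zeta)|\le C\nc f\alpha(t-s)^{H\alpha},\qquad\alpha\le0,\quad0<t-s\le1,
\end{equation}
and $B$ is $\alpha$-smoothing for every $\alpha\le0$. All our bounds for singular integrals come from the next two lemmas.

\begin{lemma}\label{lem:freeze}
Let $\alpha<1$ and $\tau>H(1-\alpha)$. Let $U$ be $(\alpha-1)$-smoothing and let $\phi$ be adapted. For $s<t$ in $I$ and every $\cF_s$-measurable $\zeta$,
\begin{multline*}
\big\|\EE^s[f(U_t+\phi_t)-f(U_t+\zeta)]\big\|_{L_q}\\
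\le CC_U\nc f\alpha(t-s)^{H(\alpha-1)}\Big(\|\phi_t-\zeta\|_{m,q|s}+\dn\phi\tau I{m,q}(t-s)^\tau\Big).
\end{multline*}
\end{lemma}
\begin{proof}
For $u\in[s,t)$ and $\cF_u$-measurable $y,z$, we have
\begin{equation}\label{eq:lip}
|\EE^u[f(U_t+y)-f(U_t+z)]|\le CC_U\nc f\alpha(t-u)^{H(\alpha-1)}|y-z|.
\end{equation}
Indeed, for constant $y,z$ this follows from \eqref{eq:shift} and the smoothing property. It extends to countably-valued $y,z$, and then to all $y,z$ by dominated convergence.

Let $\Lambda>\llbracket\phi\rrbracket_\tau$, $u_k=t-2^{-k}(t-s)$ and $\zeta_0=\zeta$. Write $e_k=\|\phi_t-\zeta_k\|_{m,q|u_k}$, where for $k\ge1$ we choose an $\cF_{u_k}$-measurable $\zeta_k$ with $e_k\le\Lambda(t-u_k)^\tau$. Conditioning first on $\cF_{u_{k+1}}$, we obtain from \eqref{eq:lip} and \eqref{eq:mono} that
\[
\big\|\EE^s[f(U_t+\zeta_{k+1})-f(U_t+\zeta_k)]\big\|_{L_q}\le CC_U\nc f\alpha(t-u_{k+1})^{H(\alpha-1)}(e_k+e_{k+1}).
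\]
Now sum over $k\ge0$. The series converges geometrically because $\tau>H(1-\alpha)$, and $f(U_t+\zeta_k)\to f(U_t+\phi_t)$ in $L_1$ because $\zeta_k\to\phi_t$ in probability.
\end{proof}

\begin{lemma}\label{lem:mom}
Let $\theta\in[0,1/2)$, and let $a$ be a bounded continuous adapted process such that $\|\EE^sa_t\|_{L_q}\le\Gamma(t-s)^{-\theta}$ for all $s<t$ in $I$. Then $A=\int_0^\cdot a_r\,dr$ satisfies $\sn A{1-\theta}I{m,q}\le C\Gamma$.
\end{lemma}
\begin{proof}
Since $a$ is bounded, $M:=[A]_{1-\theta}$ is finite. Divide $[s,t]\subset I$ into $N$ intervals $[t_i,t_{i+1}]$ of equal length $\ell$, and let $\Delta_i=A_{t_{i+1}}-A_{t_i}$. By hypothesis $\|\EE^{t_i}\Delta_i\|_{L_q}\le2\Gamma\ell^{1-\theta}$. By \eqref{eq:mono}, the martingale differences $\Delta_i-\EE^{t_i}\Delta_i$ have norm at most $2M\ell^{1-\theta}$. Hence \eqref{eq:bur} gives
\[
\|A_t-A_s\|_{m,q|s}\le\big(2N\Gamma+2c_m\sqrt NM\big)\ell^{1-\theta},
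\quad\text{so that}\quad M\le2N^\theta\Gamma+2c_mN^{\theta-1/2}M .
\]
Choose $N$ with $2c_mN^{\theta-1/2}\le1/2$.
\end{proof}

\begin{prop}\label{prop:reg}
Let $\alpha\in(-1/(2H),0]$ and $\tau>H(1-\alpha)$. Let $X$ be continuous and adapted, and put $\Gamma=\nc f\alpha\big(1+h^{\tau-H}\dn{X-B}\tau I{m,q}\big)$. Then, for $s<t$ in $I$,
\[
\|\EE^sf(X_t)\|_{L_q}\le C\Gamma(t-s)^{H\alpha}
\qquad\text{and}\qquad
\Big[\int_0^\cdot f(X_r)\,dr\Big]_{\cC^{1+H\alpha}_IL_{m,q}}\le C\Gamma .
\]
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:freeze} with $U=B$ and $\phi=X-B$, add \eqref{eq:B}, and take the infimum over $\zeta$. As $\tau>H$, this gives the first bound. Lemma \ref{lem:mom} gives the second.
\end{proof}

\subsection{A priori estimates}
Dissipativity enters through one elementary fact. If $y$ is a $C^1$ path, $c\ge0$ is continuous and $\langle\dot y_r,y_r\rangle\le-\kappa_1|y_r|^2+c_r|y_r|$, then
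\begin{equation}\label{eq:ode}
|y_t|\le e^{-\kappa_1(t-s)}|y_s|+\int_s^te^{-\kappa_1(t-r)}c_r\,dr .
\end{equation}
To see this, differentiate $(\varepsilon+e^{2\kappa_1r}|y_r|^2)^{1/2}$ and let $\varepsilon\to0$.

\paragraph{Regularity estimates for smooth drift.}
In the next two propositions $b\in\cC^\infty$, $F$ is locally Lipschitz and $X$ is the classical solution. The condition $\gamma>1/2-1/(2H)$ allows us to take $\alpha=\gamma\wedge0$ and $\tau=\sigma$ in Proposition \ref{prop:reg}. On an interval $I$ of length $h\le1$, this gives
\begin{equation}\label{eq:K}
\sn K\sigma I{m,q}\le C\big(1+h^{\sigma-H}\dn{X-B}\sigma I{m,q}\big).
\end{equation}
The left-hand side is finite, since $b$ is bounded.

\begin{prop}\label{prop:cond}
Let $F$ be Lipschitz. For every input and every $I$ of length $h\le1$,
\[
\sn K\sigma I{m,\infty}+\dn{X-B}{1+H\gamma}I{m,\infty}\le C(L_F).
\]
If $\gamma>1-1/(2H)$, then $X$ is $(\gamma-1)$-smoothing, with a constant $C(L_F)$.
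\end{prop}
\begin{proof}
Take $q=\infty$ and $s<t$ in $I$. We predict $X$ by the $\cF_s$-measurable solution of
\[
y_t=X_s+\int_s^tF(y_r)\,dr+B_t-\widetilde B^s_t-B_s .
\]
Put $n_t=K_t-K_s+\widetilde B_t^s$. Gr\"onwall's lemma gives $|X_t-y_t|\le|n_t|+C\int_s^t|n_r|\,dr$, whence
\begin{equation}\label{eq:pred}
\|X_t-y_t\|_{m,\infty|s}\le C(1+[K]_\sigma)(t-s)^H .
\end{equation}
Up to an $\cF_s$-measurable term, $X_t-B_t$ equals $\int_s^t(F(X_r)-F(y_r))\,dr+K_t-K_s$. Therefore
\begin{equation}\label{eq:XK}
\dn{X-B}\sigma I{m,\infty}\le C\big(1+\sn K\sigma I{m,\infty}\big).
\end{equation}
Smoothness of $b$ has played no role so far. Inserting \eqref{eq:XK} into \eqref{eq:K} gives $[K]_\sigma\le C+Ch^{\sigma-H}[K]_\sigma$. So $[K]_\sigma\le C$ for small $h$, and by subadditivity for all $h\le1$. With \eqref{eq:XK}, this proves the first claim for $\gamma\le0$.

For $\gamma>0$, we also subtract the $\cF_s$-measurable term $\int_s^tb(y_r)\,dr$. What remains of $X_t-B_t$ is bounded by $\int_s^t(L_F|X_r-y_r|+\Xi|X_r-y_r|^\gamma)\,dr$. By \eqref{eq:pred}, its norm is at most $C(t-s)^{1+H\gamma}$.

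The last claim is the first bound of Proposition \ref{prop:reg} with $q=\infty$, $\alpha=\gamma-1$ and $\tau=1+H\gamma$. Both $\alpha>-1/(2H)$ and $\tau>H(1-\alpha)$ reduce to $\eta<1/2$.
\end{proof}

\begin{prop}\label{prop:moments}
For the standard input, $X$ satisfies (i), (ii) and (iv) of Theorem \ref{thm:weak}.
\end{prop}
\begin{proof}
Take $q=m$ and $I=[s,s+h]$ with $h\le1$. Let $S=1+\sup_{r\in I}\|X_r\|_{L_m}$, which is finite by Gr\"onwall's lemma. Linear growth gives $[X-B]_\sigma\le\kappa_3h^{1-\sigma}S+[K]_\sigma$. We insert this into \eqref{eq:K} and absorb the term in $[K]_\sigma$. For $h$ below some $h_0$, we get
\begin{equation}\label{eq:KS}
[K]_\sigma\le C(1+h^{1-H}S).
\end{equation}
Hence $[X-B]_\sigma\le CS$ and $S\le\|X_s\|_{L_m}+C+Ch^\sigma S$. After decreasing $h_0$, we have $S\le C(1+\|X_s\|_{L_m})$. This proves (i) for $h\le h_0$, and then for $h\le1$ by iteration.

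Now assume \eqref{eq:diss}. For all $y,n\in\R^d$,
\[
\langle F(y+n),y\rangle\le-\kappa_1|y|^2+C(\kappa)(1+|n|)|y| .
\]
For $|y|\ge1$ this follows by adding and subtracting $F(n)$, and for $|y|<1$ from linear growth. Put $n_r=K_r-K_s+B_r-B_s$. The path $y=X-n$ solves $\dot y=F(y+n)$, so \eqref{eq:ode} yields
\begin{equation}\label{eq:step}
\|X_{s+h}\|_{L_m}\le e^{-\kappa_1h}\|X_s\|_{L_m}+C(1+h^\sigma[K]_\sigma),\qquad h\le1 .
\end{equation}
In the setting of (iv) we have $[K]_\sigma\le C$, either because $\|b\|_\infty\le\Xi$ or by Proposition \ref{prop:cond}. Iterating \eqref{eq:step} then proves (iv). In the setting of (ii), we use \eqref{eq:KS} instead and obtain
\[
\|X_{s+h}\|_{L_m}\le\big(e^{-\kappa_1h}+Ch^{1+\sigma-H}\big)\|X_s\|_{L_m}+C,\qquad h\le h_0 .
\]
Since $\kappa_1>0$ and $\sigma>H$, we can fix $h$ so that the bracket is less than $1$. Iteration and the bound on $S$ prove (ii).
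\end{proof}

\paragraph{Stability with respect to the drift and the initial condition.}
We now apply Lemma \ref{lem:freeze} with a solution in place of the noise. Note that a Lipschitz $F$ always satisfies \eqref{eq:diss} with $\kappa_1=-L_F$ and $\kappa_2=0$.

\begin{prop}\label{prop:stab}
Let $\gamma>1-1/(2H)$, and let $F$ be Lipschitz and satisfy \eqref{eq:diss} with $\kappa_2=0$. Let $X$ be the classical solution with input $(X_0,V)$ and with $b$ replaced by some $g\in\cC^\infty$, $\nc g\gamma\le\Xi$. Let $Y$ be a solution on $[0,T]$, or a classical solution, with drift $b$ and input $(Y_0,V)$. Suppose that $D=Y-X$ satisfies $\|D_0\|_{L_m}+\sn D{1/2}{[0,T]}m<\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $D_0=0$, then $\sn D{1-\eta}{[0,T]}m\le C(L_F,T)\nc{b-g}{\gamma-1}$.
\item If $b=g$, then $\|D_t\|_{L_m}\le2e^{\beta_mt}\|D_0\|_{L_m}$ for $t\le T$, with $\beta_m$ as in \eqref{eq:decay}.
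\end{enumerate}
\end{prop}
\begin{proof}
Necessarily $\kappa_1\le L_F$, and we may assume $\kappa_1\ge-L_F$. Take $q=m$ and $I=[s,t]\subset[0,T]$ of length at most $h\le1$. Put
\[
\delta=\nc{b-g}{\gamma-1},\qquad R=\|D_s\|_{L_m}+h^{1/2}[D]_{1/2},\qquad N=K^Y-K^X,
\]
where $K^X,K^Y$ are the processes of Definition \ref{def:sol}. Then $\sup_{r\in I}\|D_r\|_{L_m}\le R<\infty$. For $f\in\cC^\infty$, write
\[
f(Y_r)-g(X_r)=\big(f(X_r+D_r)-f(X_r)\big)+(f-g)(X_r).
\]
By Proposition \ref{prop:cond}, $X$ is $(\gamma-1)$-smoothing, which controls the second term. To the first we apply Lemma \ref{lem:freeze} with $U=X$, $\phi=D$, $\zeta=0$, $\alpha=\gamma$ and $\tau=1/2>\eta$. For $u<r$ in $I$, this gives
\[
\big\|\EE^u[f(Y_r)-g(X_r)]\big\|_{L_m}\le C\big(\nc f\gamma R+\nc{f-g}{\gamma-1}\big)(r-u)^{-\eta}.
\]
Apply Lemma \ref{lem:mom}. Then take $f=b$ if $Y$ is classical, and otherwise take $f=b^n$ and use Fatou's lemma. We obtain
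\begin{equation}\label{eq:N}
[N]_{1-\eta}\le C\big(\nc b\gamma R+\delta\big),\qquad[D]_{1-\eta}\le L_FR+[N]_{1-\eta}\le C(R+\delta).
\end{equation}
Thus $R\le\|D_s\|_{L_m}+Ch^{1-\eta}(R+\delta)$, and so $R\le2\|D_s\|_{L_m}+\delta$ for small $h$.

Next put $n_r=N_r-N_s$. The path $y=D-n$ solves $\dot y=F(X+y+n)-F(X)$, so that $\langle\dot y,y\rangle\le-\kappa_1|y|^2+L_F|n||y|$. By \eqref{eq:ode} and \eqref{eq:N},
\begin{equation}\label{eq:rec}
\begin{split}
\|D_t\|_{L_m}&\le e^{-\kappa_1(t-s)}\|D_s\|_{L_m}+Ch^{1-\eta}[N]_{1-\eta}\\
&\le e^{-\kappa_1(t-s)}\big(1+C_1h^{1-\eta}\nc b\gamma\big)\|D_s\|_{L_m}+C\delta,
\end{split}
\end{equation}
where $C_1=C_1(L_F)$ does not depend on $h$. Fix $h$ so small that also $C_1h^{1-\eta}\Xi\le1$.

If $D_0=0$, iterating \eqref{eq:rec} gives $\sup_{t\le T}\|D_t\|_{L_m}\le C\delta$, and (i) follows from \eqref{eq:N} and subadditivity. If $b=g$, then $\delta=0$, and we reach time $t$ in at most $1+t/h$ steps. Since $(1+a)^{1+t/h}\le2e^{at/h}$ for $a\in[0,1]$, we get (ii) with $\mathbf M=C_1h^{-\eta}$.
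\end{proof}

\subsection{Weak existence: Proof of Theorem \ref{thm:weak}}
\paragraph{Tightness.}
Let $F^n$ be the convolution of $F$ with a smooth probability density supported in the ball of radius $1/n$. Then $F^n\to F$ locally uniformly and $|F^n(x)|\le2\kappa_3(1+|x|)$. Convolution preserves \eqref{eq:diss} and does not increase $L_F$. Let $X^n$ be the classical solution with coefficients $F^n,b^n$. By Proposition \ref{prop:moments},
\begin{equation}\label{eq:tight}
\sup_n\sn{X^n-B}\sigma{[0,T]}m<\infty\qquad\text{for all }m,T .
\end{equation}
So the laws of $(X^n,B,W)$ are tight for locally uniform convergence. By the theorems of Prokhorov and Skorokhod, copies of these triples converge almost surely along a subsequence. Denote the limit by $(X,B,W)$, and take the usual augmentation of the filtration generated by $(X,W)$.

The law of $(B,W)$ is unchanged, so \eqref{eq:mvn} still holds. For each $n$, the increments of $W$ after time $s$ are independent of $(X^n,W)$ up to time $s$. This independence passes to the limit, and to the augmented filtration by continuity. Hence $W$ is a Wiener process.

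\paragraph{Identification of the limit.}
The processes $K^n=\int_0^\cdot b^n(X^n_r)\,dr$ converge to $K=X-x-\int_0^\cdot F(X_r)\,dr-B$. For smooth bounded $f$, Proposition \ref{prop:reg} and \eqref{eq:tight} give
\begin{equation}\label{eq:ident}
\Big[K^n-\int_0^\cdot f(X^n_r)\,dr\Big]_{\cC^\sigma_{[0,T]}L_2}\le C\nc{b^n-f}\gamma,
\end{equation}
with $C$ independent of $n$ and $f$. By \eqref{eq:kol} and Fatou's lemma,
\[
\Big\|\sup_{t\le T}\Big|K_t-\int_0^tf(X_r)\,dr\Big|\Big\|_{L_2}\le C\nc{b-f}\gamma .
\]
Thus $X$ is a global solution. Properties (i), (ii) and (iv) pass to the limit, because \eqref{eq:tight} provides uniform integrability.

If $F$ is Lipschitz, Proposition \ref{prop:cond} gives $\EE[\Phi|K^n_t-K^n_s|^m]\le C(t-s)^{m\sigma}\EE\Phi$ for every bounded continuous functional $\Phi\ge0$ of $(X^n,W)$ up to time $s$. By Fatou's lemma this passes to the limit, and then to the augmented filtration on approximating $s$ from above. So $\sn K\sigma I{m,\infty}\le C$, and \eqref{eq:XK} gives (iii).\qed

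\subsection{Existence and uniqueness of solutions: Proof of Theorem \ref{thm:strong}}\label{sec:strong}
In view of Section \ref{sec:long}, we allow an arbitrary input. Let $X^n$ be the classical solution with coefficients $F,b^n$.

\paragraph{Existence.}
By Gr\"onwall's lemma, $X^k-X^n$ is Lipschitz on $[0,T]$ with a deterministic constant. So Proposition \ref{prop:stab}(i) applies to it. By \eqref{eq:bn} and \eqref{eq:kol}, the sequence $X^n$ converges almost surely, locally uniformly, to a process $X$, and
\begin{equation}\label{eq:approx}
\Big\|\sup_{t\le T}|X_t-X^n_t|\Big\|_{L_m}+\sn{X-X^n}{1-\eta}{[0,T]}m\le C(L_F,T)\,2^{-n}.
\end{equation}
The constant does not depend on the input. Like each $X^n$, the limit is adapted to the augmented filtration of $(X_0,B)$.

The $X^n$ are $(\gamma-1)$-smoothing uniformly in $n$, so Lemma \ref{lem:mom} gives \eqref{eq:ident} with $1-\eta$ in place of $\sigma$. As before, $X$ is a global solution. For the standard input, the bounds of Propositions \ref{prop:cond} and \ref{prop:moments} on $X^n$ and $K^n$ pass to the limit. Together with \eqref{eq:XK}, they give (i)--(iv).

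\paragraph{Uniqueness.}
Suppose that $X_0$ and $\sup_{t\le T}|V_t|$ are square integrable, as they are for standard and for deterministic inputs. Then $X^n-B$ is Lipschitz from $[0,T]$ to $L_2$. Hence $X^n\in\mathcal V$, and $X\in\mathcal V$ by \eqref{eq:approx}. If $Y\in\mathcal V$ is a solution with the same input, Proposition \ref{prop:stab}(i) applies to $Y-X^n$ with $m=2$. Therefore $Y=\lim_nX^n=X$.

\paragraph{Proof of \eqref{eq:decay}.}
Apply Proposition \ref{prop:stab}(ii) to the classical solutions with drift $b^n$ and inputs $(x,V)$ and $(y,V)$. Their difference is again Lipschitz on $[0,T]$ with a deterministic constant. Since $\nc{b^n}\gamma\le\nc b\gamma$, letting $n\to\infty$ proves \eqref{eq:decay}, for every $V$.\qed

\section{Markovian structure and invariant measures}\label{sec:long}
In this section $\gamma>1-1/(2H)$ and $F$ is Lipschitz. By the solution with a given input we mean the one constructed in Section \ref{sec:strong}.

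\paragraph{Framework and notation.}
As in \cite{Hairer,DHL}, the state includes the past of $W$. Let $\cH$ be the completion of the smooth compactly supported paths $w\colon(-\infty,0]\to\R^d$ with $w(0)=0$ under the norm
\[
\|w\|_\cH=\sup_{s<t\le0}\frac{|w(t)-w(s)|}{|t-s|^{(1-H)/2}(1+|t|+|s|)^{1/2}} .
\]
This separable Banach space carries the law $\mathbf W$ of $W^-=(W_r)_{r\le0}$ \cite[Section 3]{Hairer}, and its Borel sets are generated by the evaluations. Define
\[
\mathbf Aw(t)=\alpha_H\big(H-\tfrac12\big)\int_{-\infty}^0\big((t-u)^{H-\frac32}-(-u)^{H-\frac32}\big)w(u)\,du,\qquad t\ge0 .
\]
Since $|w(u)|\le\|w\|_\cH|u|^{(1-H)/2}(1+|u|)^{1/2}$, the map $\mathbf A$ is continuous from $\cH$ to $C([0,T],\R^d)$ for all $T$. Integration by parts in \eqref{eq:mvn} gives $\mathbf AW^-=\bar B$.

If we continue $w$ by $W$ after time $0$, then the past seen from time $t$ is
\[
Z_t(w)(r)=w\big((t+r)\wedge0\big)+\big(W_{(t+r)\vee0}-W_t\big),\qquad r\le0 .
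\]
By mollification and cut-off, $\cH$ contains every path that vanishes at $0$, is constant near $-\infty$, and is H\"older of some order above $(1-H)/2$. So the second term lies in $\cH$, and the first defines a linear map of $\cH$ into itself, of norm at most $1$. In particular, $Z_t(w)$ is continuous in $w$.

For $e=(x,w)\in E:=\R^d\times\cH$, let $X(e)$ be the solution with input $(x,\mathbf Aw)$, and set
\[
\Theta_t(e)=(X_t(e),Z_t(w)),\qquad P_t\varphi(e)=\EE\varphi(\Theta_t(e)).
\]
Starting at time $s$ amounts to replacing $W$ by $W_{s+\cdot}-W_s$, so the operators $P_{s,t}$ of \cite{DHL} equal $P_{t-s}$. We write $\mathcal W_m$ for the $m$-Wasserstein distance associated with the norm $|x|+\|w\|_\cH$.

\begin{definition}
A \emph{generalised initial condition} is a probability measure on $E$ with second marginal $\mathbf W$. An \emph{invariant measure} for \eqref{eq:sde} is a generalised initial condition $\mu$ with $P_t^*\mu=\mu$ for all $t\ge0$.
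\end{definition}

\paragraph{Main results.}
The first theorem justifies this definition, and the second completes part \textbf{(II)}.

\begin{theorem}\label{thm:markov}
\begin{enumerate}[label=(\roman*)]
\item The solution with deterministic input $(x,v)$ has a version that is a jointly measurable function of $t$, $x$, $v$ and $(W_r)_{r\ge0}$. Substituting a random input for $(x,v)$ gives the solution with that input.
\item The operators $(P_t)$ form a Feller semigroup, that is, a Markov semigroup preserving bounded continuous functions. For bounded measurable $\varphi$,
\begin{equation}\label{eq:markov}
\EE^s\varphi(\Theta_{s+t}(e))=P_t\varphi(\Theta_s(e))\quad\text{a.s.}
\end{equation}
\item Each $P_t^*$ preserves the set of generalised initial conditions.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:inv}
Let \eqref{eq:diss} hold with $\kappa_1>0$.
\begin{enumerate}[label=(\roman*)]
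\item There is an invariant measure $\mu$ with moments of all orders.
\item Let $\kappa_2=0$. For every generalised initial condition $\nu$, every $m\ge2$ and every $t\ge0$,
\begin{equation}\label{eq:wass}
\mathcal W_m(P_t^*\nu,\mu)\le C(\kappa)\Big(1+\int_E|x|^m\,d\nu\Big)^{1/m}e^{\beta_mt}.
\end{equation}
If $\beta_m<0$ for some $m\ge2$, then $\mu$ is the only invariant measure.
\end{enumerate}
\end{theorem}

The dependence on $\nu$ in \eqref{eq:wass} is not displayed in \cite[Theorem 4.5]{DHL}, but taking $t=0$ shows that it is necessary. With $\Xi=1$, we have $\beta_m<0$ as soon as $\nc b\gamma<1\wedge(\kappa_1/\mathbf M)$.

\subsection{Markov property: Proof of Theorem \ref{thm:markov}}
A superscript $n$ refers to the classical solution with drift $b^n$.

\paragraph{Proof of (i).}
The value $X_t^n$ is a continuous function of $(t,x,v+\widetilde B^0)$. Define $X_t$ as $\lim_nX_t^n$ where the limit exists, and as $0$ elsewhere. Both claims follow, because the convergence in Section \ref{sec:strong} is almost sure for every input.

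\paragraph{Proof of (ii).}
The signal $B=\mathbf Aw+\widetilde B^0$ satisfies
\[
B_{s+t}-B_s=\mathbf A(Z_s(w))(t)+\widetilde B^s_{s+t}.
\]
For smooth compactly supported $w$, this follows by splitting the integrals \eqref{eq:mvn} along the continued path at time $s$ and integrating by parts. It extends to $w\in\cH$ by continuity. By uniqueness for ordinary differential equations, $\Theta^n_{s+t}(e)$ is therefore $\Theta^n_t$, computed with the noise $(W_{s+r}-W_s)_{r\ge0}$, evaluated at $\Theta^n_s(e)$. This noise is independent of $\cF_s$, so \eqref{eq:markov} holds for $\Theta^n$ and $P^n$. Moreover, $\Theta^n_t(e)$ is continuous in $e$, so $P^n$ is Feller.

Let $\varphi$ be bounded and Lipschitz. The bound \eqref{eq:approx} is uniform in the input, so $P^n_t\varphi\to P_t\varphi$ uniformly on $E$. Hence $P_t\varphi$ is continuous and \eqref{eq:markov} passes to the limit. Bounded Lipschitz functions determine weak convergence, which gives the Feller property. The monotone class theorem extends \eqref{eq:markov} to bounded measurable $\varphi$, and taking expectations gives $P_{s+t}=P_sP_t$.

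\paragraph{Proof of (iii).}
For a generalised initial condition $\nu$, the second marginal of $P_t^*\nu$ is the law of $Z_t(W^-)=(W_{t+r}-W_t)_{r\le0}$. This law is $\mathbf W$.\qed

\subsection{Existence and uniqueness of an invariant measure: Proof of Theorem \ref{thm:inv}}
\paragraph{Proof of (i).}
Let $\mu_0=\delta_0\otimes\mathbf W$. By Theorem \ref{thm:markov}(i) and independence, the first marginal of $P_t^*\mu_0$ is the law of $X_t$ for the standard input $(0,\bar B)$. Its moments are bounded uniformly in $t$, by Theorem \ref{thm:strong}. The second marginal is $\mathbf W$. Hence the averages $T^{-1}\int_0^TP_t^*\mu_0\,dt$ are tight.

For a Feller semigroup, every weak limit point $\mu$ of these averages as $T\to\infty$ is invariant; this is the Krylov--Bogolyubov theorem \cite[Section 11.2]{DPZ}. The second marginal of $\mu$ is $\mathbf W$, which has all moments by Fernique's theorem. By lower semicontinuity, $\int_E|x|^m\,d\mu\le C(\kappa)$ for every $m$.

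\paragraph{Proof of (ii).}
Disintegrate $\nu$ and $\mu$ over their common second marginal, and set
\[
\pi(dx,dy,dw)=\nu_w(dx)\,\mu_w(dy)\,\mathbf W(dw).
\]
Under $\pi\otimes\PP$, the variables $\Theta_t(x,w)$ and $\Theta_t(y,w)$ have laws $P_t^*\nu$ and $\mu$, and their second components agree. By \eqref{eq:decay} with $V=\mathbf Aw$,
\[
\mathcal W_m(P_t^*\nu,\mu)\le2e^{\beta_mt}\Big(\int|x-y|^m\,d\pi\Big)^{1/m},
\]
which proves \eqref{eq:wass}. For bounded Lipschitz $\varphi$, the same coupling gives
\[
\Big|\int\varphi\,dP_t^*\nu-\int\varphi\,d\mu\Big|\le C(\varphi)\int1\wedge\big(e^{\beta_mt}|x-y|\big)\,d\pi .
\]
If $\beta_m<0$, the right-hand side tends to $0$ as $t\to\infty$, whether or not $\nu$ has moments. So every invariant $\nu$ equals $\mu$.\qed

\appendix
\section{The moment bound without strict dissipation}\label{app}
This appendix is not used in the proofs above. It shows that, for $\kappa_1=0$ and $\gamma<0$, there is in general no bound $\|X_T\|_{L_2}\le C(x,\kappa)(1+T)$.

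Take $d=2$, $H=1/2$, $\gamma\in(-1/2,0)$ and $X_0=0$, so that $B=W$. Given $T\ge1$, put
\[
\rho(u)=(T^{-2}+u^2)^{1/2},\qquad S(x)=\tfrac12\big((x_1+\rho(x_2))_+^2-x_1^2\big),\qquad F=(\partial_1S,-\partial_2S).
\]
The function $S$ is concave in $x_1$ and convex in $x_2$, so $\langle F(x),y-x\rangle\ge S(y_1,x_2)-S(x_1,y_2)$. Adding the same inequality with $x$ and $y$ exchanged gives \eqref{eq:diss} with $\kappa_1=\kappa_2=0$. Also, $F$ is locally Lipschitz, its first component is nonnegative, and we may take $\kappa_3=3$.

Let $\chi\ge0$ be smooth, compactly supported and equal to $1$ on $[-16,16]$, and put
\[
b(x)=\big(1+T^{-\gamma}\chi(Tx_2),\,0\big).
\]
Since $\|G_\varepsilon[\chi(T\cdot)]\|_\infty\le C\min\{1,(T\sqrt\varepsilon)^{-1}\}\le C(T\sqrt\varepsilon)^\gamma$, the norm $\nc b\gamma$ is bounded uniformly in $T$.

Write $X=(X^1,X^2)$. It\^o's formula for $|X^2_T|^2$ gives
\[
\EE\int_0^T\big(X^1_t+\rho(X^2_t)\big)_+X^2_t\rho'(X^2_t)\,dt\le T/2 .
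\]
The integrand is nonnegative, and it is at least $2$ when $X^1_t\ge T/4$ and $|X^2_t|\ge16/T$. So the expected time spent in that region is at most $T/4$. Moreover, $X_t^1\ge t+W^1_t$, so $\PP(X^1_t<T/4)\le16/T$ for $t\in[T/2,T]$. The expected time in $[T/2,T]$ during which $|X^2_t|\le16/T$ is therefore at least $T/4-8$. It follows that
\[
\EE X^1_T\ge T^{-\gamma}(T/4-8),
\]
which grows faster than linearly in $T$.

\end{document}
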